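\documentclass[10pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\bS}{\mathbb S}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\upi}{\underline\pi}
\newcommand{\oE}{\overline E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ra}{\longrightarrow}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{const}[subsubsection]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\title{Localizations and completions of motivic spectra: a short proof}
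\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a perfect field and let $E\in\SH(K)_{\geq 0}$ be a homotopy ring spectrum whose $0$-th homotopy module is the quotient of Milnor--Witt K-theory by elements $f_1,\dots,f_r$. Mantovani proved that the $E$-localization, the $E$-nilpotent completion and the $(f_1,\dots,f_r)$-adic completion of a bounded below motivic spectrum all agree. We deduce this from one observation: in the Adams tower of the Moore spectrum on the $f_i$, any composite of $(r+1)k$ consecutive maps factors through $\SH(K)_{\geq k}$. The proof uses no nilpotent resolutions, pro-objects, fracture squares or Postnikov d\'evissage.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}
A ring spectrum $E$ gives two approximations to a spectrum $X$. The localization $X_E$ has a universal property, while the nilpotent completion $X^\wedge_E$ is the object that the $E$-based Adams--Novikov spectral sequence tries to compute. Neither comes with a usable formula. In topology, Bousfield \cite{Bou79} showed that for $E$ and $X$ bounded below, and under a hypothesis on $\pi_0E$, both are arithmetic localizations or completions of $X$.

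In the motivic stable homotopy category $\SH(K)$, Hu, Kriz and Ormsby \cite{HKO11} identified the nilpotent completion of a cell spectrum of finite type at mod $\ell$ motivic cohomology. Mantovani \cite{Man18} removed the cellularity and finiteness hypotheses and treated a general class of ring spectra. He later extended his results to stable $\infty$-categories \cite{Man24}. Bachmann and \O stv\ae r \cite[\S2]{BO22} gave a shorter, axiomatic account of the part concerning nilpotent completions. The proofs in \cite{Man18} and \cite{BO22} follow Bousfield in comparing two truncated towers through a universal property of pro-objects. The purpose of this note is to replace that comparison by a direct estimate.

\subsubsection*{Main Content}
We follow \cite{Man18} in calling a spectrum \emph{connective} if it is bounded below in the homotopy $t$-structure. The next statement comprises the two main theorems of that paper, \cite[Theorems 1.0.1 and 1.0.3]{Man18}.

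\begin{thm}[\ref{thm:main}]\label{thm:intro}
Let $K$ be a perfect field and let $E\in\SH(K)_{\geq0}$ be a homotopy commutative ring spectrum. Suppose that the unit identifies $\upi_0E$ with $\mathcal K^{MW}_\ast/(f_1,\dots,f_r)$, for homogeneous elements $f_i\in K^{MW}_\ast(K)$. Then for every connective spectrum $X$ there are unique isomorphisms under $X$
\[
X^\wedge_{f_1}{\cdots}^\wedge_{f_r}\;\simeq\;X_E\;\simeq\;X^\wedge_E .
\]
\end{thm}

Here is the idea. Let $\bar e:\oE\to\bS$ be the fibre of the unit of $E$, and let $M$ be the smash product of the cones of the $f_i$. Formal arguments reduce both isomorphisms to the vanishing of $\holim_n X\wedge M\wedge\oE^n$. This vanishing is not obvious, because the powers $\oE^n$ need not become more connective as $n$ grows. However, every product of $r+1$ of the $f_i$ acts as zero on $M$. Hence the composite
\[
\oE^{r+1}\ra\bS\ra\underline{\mathrm{End}}(M)
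\]
is zero on $\upi_0$, and so factors through $\SH(K)_{\geq1}$. Its target is a ring, and its $k$-th power factors through $\SH(K)_{\geq k}$. Thus the \emph{maps} of the tower become highly connective, and this suffices.

Several ingredients are borrowed. Reducing modulo a Moore spectrum to gain connectivity is a classical way to handle the mod $p$ Adams spectral sequence; see \cite[\S C.3]{HW22} for a review. Expressing vanishing lines through composites of tower maps is the viewpoint of \cite{HPS99}, and studying a finite spectrum through its endomorphism ring is familiar from \cite{HS98}. Related statements for maps of rings that are surjective on $\pi_0$ appear in \cite{Car08}, \cite{Bha12}, \cite[\S3]{Mat18} and \cite[\S4.1]{BBST26}. Our contribution is the factorization in Proposition \ref{prop:key} and the proof it yields. Remark \ref{rmk:comparison} compares this proof with the earlier ones.

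\subsubsection*{Organization of the paper}
Section \ref{sec:reminder} lists the facts we quote and sets up notation. Section \ref{sec:moore} proves two standard properties of Moore spectra. Section \ref{sec:main} contains the factorization and the proof of Theorem \ref{thm:intro}. Section \ref{sec:examples}, which is not needed for that theorem, gives examples and allows elements to be inverted in $\upi_0E$. No result of \cite{Man18}, \cite{Man24} or \cite{BO22} is used in any proof.

\section{A reminder on connectivity and completions}\label{sec:reminder}

Throughout, $K$ is a perfect field. The category $\SH(K)$ is the homotopy category of a presentably symmetric monoidal stable $\infty$-category, in which we form all towers, fibres and homotopy limits. Equalities and factorizations of maps are meant in $\SH(K)$. We write $A^n$ and $a^n$ for the smash powers of an object $A$ and of a map $a$.

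\subsection{The homotopy $t$-structure}
The spectra
\[
G=\Sigma^p\,\Gm^q\wedge\Sigma^\infty U_+,\qquad p,q\in\mathbb Z,\quad U\text{ a smooth $K$-variety},
\]
are called the \emph{generators}. A spectrum that receives no nonzero map from a generator is zero. The generators with $p\geq k$ generate $\SH(K)_{\geq k}$ under colimits and extensions, and this defines the homotopy $t$-structure \cite[\S2.1]{Hoy15}. We write $\tau_{\geq k}$ for its connective covers and $\upi_k$ for its homotopy objects. These lie in the heart, which is Morel's category of homotopy modules. We need two facts.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} We have $\Gm^q\in\SH(K)_{\geq0}$ for all $q\in\mathbb Z$, and $\SH(K)_{\geq j}\wedge\SH(K)_{\geq k}\subseteq\SH(K)_{\geq j+k}$. Consequently the heart has a tensor product, right exact in each variable, for which $\upi_0$ is symmetric monoidal on $\SH(K)_{\geq0}$.
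\item\label{T2} If $G$ is a generator as above and $W\in\SH(K)_{\geq k}$ with $k>p+\dim U$, then $[G,W]=0$.
\end{enumerate}
The first follows formally from the definition. The second is \cite[Corollary 2.4]{Hoy15}, a consequence of Morel's connectivity theorem and the bound on Nisnevich cohomological dimension.

We also use Morel's identifications $\upi_0\bS=\mathcal K^{MW}_\ast$ and $[\Gm^{-q},\bS]=K^{MW}_q(K)$ \cite{Mor12}, but only to translate the hypothesis of Theorem \ref{thm:intro}.

\begin{lemma}\label{lem:lift}
Let $P\in\SH(K)_{\geq0}$. A map $v:P\to W$ with $\upi_0(v)=0$ factors through $\tau_{\geq1}W$.
\end{lemma}

\begin{proof}
Lift $v$ to $\tau_{\geq0}W$. The composite $P\to\tau_{\geq0}W\to\upi_0W$ factors through $\upi_0(v)$, so it is zero. The fibre of the second map is $\tau_{\geq1}W$.
\end{proof}

\subsection{Homology localizations}
Let $F$ be a spectrum. A spectrum $C$ is \emph{$F$-acyclic} if $F\wedge C=0$, and $W$ is \emph{$F$-local} if $[C,W]=0$ for all such $C$. Local spectra are closed under extensions and homotopy limits. An \emph{$F$-equivalence} is a map with $F$-acyclic fibre, and an \emph{$F$-localization} $X\to X_F$ is an $F$-equivalence with $F$-local target. Any map from $X$ to an $F$-local spectrum extends uniquely over $X_F$. Thus $X_F$ is natural in $X$ and unique up to a unique isomorphism under $X$.

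\subsection{Completion along a map}
Adic and nilpotent completions are two instances of one construction.

\begin{const}\label{const:completion}
Let $a:A\to\bS$ be a map, and let $C(a^n)$ be the cofibre of $a^n:A^n\to\bS$. The maps $a\wedge\id:A^{n+1}\to A^n$ form a tower over $\bS$. For each spectrum $X$ we obtain a fibre sequence
\[
T_a(X):=\holim_n X\wedge A^n\ra X\ra X^\wedge_a:=\holim_n X\wedge C(a^n).
\]
The octahedral axiom gives cofibre sequences
\begin{equation}\label{eq:layers}
C(a)\wedge A^n\ra C(a^{n+1})\ra C(a^n).
\end{equation}
Smashing with a dualizable spectrum $D$ preserves homotopy limits, so
\begin{equation}\label{eq:dual}
T_a(X)\wedge D\simeq T_a(X\wedge D).
\end{equation}

If $a$ is an element $f\in K^{MW}_\ast(K)$, then $X^\wedge_f$ is the \emph{$f$-adic completion}. If $a$ is the fibre $\bar e:\oE\to\bS$ of the unit of a ring spectrum $E$, then $C(\bar e)=E$, and $X\to X^\wedge_{\bar e}$ is the \emph{$E$-nilpotent completion} $\alpha_E(X):X\to X^\wedge_E$. This is the definition in \cite[Definition 6.1.3]{Man18}; for its cosimplicial form see \cite[Proposition 2.14]{MNN17}.
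\end{const}

\begin{lemma}\label{lem:vanishing}
Let $a:A\to\bS$ be a map with $A\in\SH(K)_{\geq0}$, and let $Y$ be a spectrum. Suppose that for every $k$ there is an $m$ such that $\id_Y\wedge a^m:Y\wedge A^m\to Y$ factors through an object of $\SH(K)_{\geq k}$. Then $T_a(Y)=0$.
\end{lemma}

\begin{proof}
Fix a generator $G$, take $k$ as in \ref{T2}, and take $m$ as in the statement. For every $n$ the transition map $Y\wedge A^{m+n}\to Y\wedge A^n$ is $(\id_Y\wedge a^m)\wedge\id_{A^n}$, so by \ref{T1} it also factors through $\SH(K)_{\geq k}$. It therefore induces zero on $[G,-]$. Hence $\lim$ and $\lim^1$ of the tower of groups $[G,Y\wedge A^n]$ vanish. The same holds for $\Sigma G$, and the Milnor sequence gives $[G,T_a(Y)]=0$.
\end{proof}

\section{Moore spectra}\label{sec:moore}

Fix $r\geq0$ and elements $f_i\in K^{MW}_{q_i}(K)$ for $1\leq i\leq r$. We regard them as maps $f_i:L_i\to\bS$, where $L_i=\Gm^{-q_i}$, and put
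\[
\varphi=(f_1,\dots,f_r):L=\bigvee_iL_i\ra\bS,\qquad M=C(f_1)\wedge\dots\wedge C(f_r).
\]
The Moore spectrum $M$ is dualizable and lies in $\SH(K)_{\geq0}$. Both results of this section are well known (compare \cite{Bal10} for the first and \cite[Proposition 3.1.7]{Man18} for the second). We prove them for completeness.

\subsection{Nilpotence on a cone}

\begin{lemma}\label{lem:square}
We have $f_i^2\wedge\id_{C(f_i)}=0$ for every $i$, and $\varphi^{r+1}\wedge\id_M=0$.
\end{lemma}

\begin{proof}
Write $f=f_i$ and $P=L_i$, and consider the cofibre sequence $P\xrightarrow{f}\bS\xrightarrow{j}C\xrightarrow{\partial}\Sigma P$. The map $f_W=f\wedge\id_W:P\wedge W\to W$ is natural in $W$. Hence $f_C\circ(P\wedge j)=j\circ f=0$, and so $f_C=h\circ(P\wedge\partial)$ for some $h$.

Since $P$ is invertible, the symmetry of $P\wedge P$ is multiplication by a unit of $[\bS,\bS]$. Thus $f_{\Sigma P}$ equals $P\wedge\Sigma f$ up to a unit, and $\partial\circ f_C=f_{\Sigma P}\circ(P\wedge\partial)=0$. It follows that
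\[
f^2\wedge\id_C=f_C\circ(P\wedge f_C)=h\circ\big(P\wedge(\partial\circ f_C)\big)=0 .
\]

The components of $\varphi^{r+1}$ are the monomials $f_{i_0}\wedge\dots\wedge f_{i_r}$. In each of them some index $i$ occurs twice. After smashing with $M$ and permuting factors, the monomial therefore has $f_i^2\wedge\id_{C(f_i)}=0$ as a smash factor.
\end{proof}

\subsection{Adic completion as a localization}

\begin{prop}\label{prop:adic}
For every spectrum $X$, the completion map $\chi_{\underline f}(X):X\to X^\wedge_{\underline f}:=X^\wedge_{f_1}{\cdots}^\wedge_{f_r}$ is an $M$-localization.
\end{prop}

\begin{proof}
For every $W$ we have $T_{f_i}(W)\wedge C(f_i)\simeq T_{f_i}(W\wedge C(f_i))=0$, by \eqref{eq:dual} and Lemmas \ref{lem:vanishing} and \ref{lem:square}. So each map $W\to W^\wedge_{f_i}$ is an $M$-equivalence, and $\chi_{\underline f}(X)$ is a composite of such maps.

The dual of $C(f_i)$ is $\Sigma^{-1}L_i^{-1}\wedge C(f_i)$, so the dual $M^\vee$ is the smash product of $M$ with an invertible spectrum. If $C$ is $M$-acyclic, then $[C,W\wedge M]=[C\wedge M^\vee,W]=0$. Thus every $W\wedge M$ is $M$-local. Since the $C(f_i^n)$ are dualizable,
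\[
X^\wedge_{\underline f}\simeq\holim_{n_r}\cdots\holim_{n_1}X\wedge C(f_1^{n_1})\wedge\dots\wedge C(f_r^{n_r}).
\]
By \eqref{eq:layers}, each term is a finite iterated extension of spectra of the form $W\wedge M$. Hence $X^\wedge_{\underline f}$ is $M$-local.
\end{proof}

\section{Localization and completion at a ring spectrum}\label{sec:main}

We keep the notation of Section \ref{sec:moore}.

\subsection{Assumption}\label{sub:assumption}
We are given a spectrum $E\in\SH(K)_{\geq0}$ and a map $e:\bS\to E$ such that:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} there is a map $\mu:E\wedge E\to E$ with $\mu\circ(e\wedge\id_E)=\id_E$;
\item\label{A2} the sequence $\upi_0L\xrightarrow{\varphi}\upi_0\bS\xrightarrow{e}\upi_0E\to0$ is exact.
\end{enumerate}
Condition \ref{A2} says exactly that the unit identifies $\upi_0E$ with $\mathcal K^{MW}_\ast/(f_1,\dots,f_r)$. So every $E$ as in Theorem \ref{thm:intro}, that is, as in \cite[Assumption 4.2]{Man18} with $J=\emptyset$, satisfies our assumption. We do not need $\mu$ to be associative or commutative.

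Let $\bar e:\oE\to\bS$ be the fibre of $e$. By \ref{A2} and the long exact sequence, $\oE$ lies in $\SH(K)_{\geq0}$, and $\upi_0(\bar e)$ has the same image $\mathcal I\subseteq\upi_0\bS$ as $\upi_0(\varphi)$.

\subsection{The Adams tower of the Moore spectrum}

\begin{prop}\label{prop:key}
Put $N=r+1$. For every $k\geq1$, the map $\bar e^{Nk}\wedge\id_M:\oE^{Nk}\wedge M\to M$ factors through an object of $\SH(K)_{\geq k}$.
\end{prop}

\begin{proof}
Let $R=\underline{\mathrm{Hom}}(M,M)$ be the internal endomorphism object. It is a monoid in $\SH(K)$, with unit $u:\bS\to R$. For any $a:A\to\bS$, the composite $u\circ a$ is adjoint to $a\wedge\id_M$. In particular $u\circ\varphi^N=0$, by Lemma \ref{lem:square}.

By \ref{T1}, the maps
\[
\upi_0(\oE^N)=(\upi_0\oE)^{\otimes N}\ra\mathcal I^{\otimes N}\longleftarrow(\upi_0L)^{\otimes N}=\upi_0(L^N)
\]
are epimorphisms. Hence $\upi_0(\bar e^N)$ and $\upi_0(\varphi^N)$ have the same image in $\upi_0\bS$, and $u\circ\bar e^N$ is zero on $\upi_0$. By Lemma \ref{lem:lift}, it factors as
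\[
\oE^N\ra Z\ra R,\qquad Z=\tau_{\geq1}R .
\]

Now multiply $k$ copies of this map. The composite $\bS\xrightarrow{u^k}R^k\to R$ with the multiplication is $u$, so $u\circ\bar e^{Nk}$ factors as
\[
\oE^{Nk}\ra Z^k\ra R^k\ra R .
\]
Taking adjoints, $\bar e^{Nk}\wedge\id_M$ factors through $Z^k\wedge M$. This object lies in $\SH(K)_{\geq k}$ by \ref{T1}.
\end{proof}

\subsection{Comparison of localizations and completions}

\begin{thm}\label{thm:main}
Let $E$ satisfy Assumption \ref{sub:assumption} and let $X$ be connective. Then $\alpha_E(X):X\to X^\wedge_E$ is both an $E$-localization and an $M$-localization. Consequently there are unique isomorphisms $X^\wedge_{\underline f}\simeq X_E\simeq X^\wedge_E$ under $X$, and they are natural in $X$.
\end{thm}

\begin{proof}
\emph{The map $\alpha_E(X)$ is an $M$-equivalence.} Say $X\in\SH(K)_{\geq c}$. By Proposition \ref{prop:key} and \ref{T1}, the map $\id_{X\wedge M}\wedge\bar e^{Nk}$ factors through $\SH(K)_{\geq c+k}$ for every $k\geq1$. Lemma \ref{lem:vanishing} and \eqref{eq:dual} give $T_{\bar e}(X)\wedge M\simeq T_{\bar e}(X\wedge M)=0$.

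\emph{Its target is $E$-local.} Any map $g:C\to E\wedge W$ equals $(\mu\wedge W)\circ(E\wedge g)\circ(e\wedge C)$, so it factors through $E\wedge C$. Thus every $E\wedge W$ is $E$-local. By \eqref{eq:layers} so is every $X\wedge C(\bar e^n)$, and hence so is their homotopy limit $X^\wedge_E$.

\emph{Every $M$-acyclic spectrum is $E$-acyclic.} The map $e\circ f_i$ is zero on $\upi_0$, so it factors through $\tau_{\geq1}E$ by Lemma \ref{lem:lift}. It is therefore zero, by \ref{T2} with $G=L_i$. Hence $f_i\wedge\id_E=\mu\circ\big((e\circ f_i)\wedge\id_E\big)=0$, and $E$ is a retract of $C(f_i)\wedge E$. Applying this for each $i$ in turn shows that $E$ is a retract of $M\wedge E$, which proves the claim.

By the last step, $M$-equivalences are $E$-equivalences, and $E$-local spectra are $M$-local. The first two steps then show that $\alpha_E(X)$ is a localization for both $E$ and $M$. The remaining assertions follow from Proposition \ref{prop:adic} and the uniqueness of localizations.
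\end{proof}

In particular, the canonical map $\beta_E(X):X_E\to X^\wedge_E$ is an isomorphism, and $\chi_{\underline f}(X)$ is the $E$-localization map. This proves Theorem \ref{thm:intro}.

\begin{rmk}\label{rmk:comparison}
In \cite{Man18} the two isomorphisms have separate proofs. The first uses fracture squares and a chain of inequalities of Bousfield classes. The second uses two kinds of nilpotent resolutions and a calculation with pro-spectra.

The shortest earlier treatment we know is \cite[Theorems 2.1 and 2.2]{BO22}, which identifies $X^\wedge_E$ with $X^\wedge_{\underline f}$ for an $\mathbf E_\infty$-ring $E$. It shows that $\upi_0E$ is an idempotent algebra, and introduces the objects that have finite filtrations by $\upi_0E$-modules. The closure properties of these objects are taken from \cite[Lemmas 7.2.7--7.2.10]{Man18}. It then shows that Postnikov truncations of the Adams tower and of the adic tower are resolutions by such objects, and that resolutions are unique as pro-objects. That route also covers arbitrary idempotent $\upi_0E$ and non-invertible $L_i$, which we do not consider.

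Here Proposition \ref{prop:key} replaces all of these steps. It does not involve $X$, and it examines no homotopy module in positive degree. The Adams tower is never compared with the adic tower, and the statement about $X_E$ needs no separate argument.
\end{rmk}

\begin{rmk}
The proof is quantitative. Let $X\in\SH(K)_{\geq c}$ and let $G=\Sigma^p\Gm^q\wedge\Sigma^\infty U_+$ be a generator. Then
\[
[G,X\wedge M\wedge\oE^{m+n}]\ra[G,X\wedge M\wedge\oE^n]
\]
is zero for all $n$ as soon as $m\geq(r+1)\max\{1,\,p+\dim U-c+1\}$. The bound is independent of the weight $q$ and of $E$.
\end{rmk}

\section{Examples and complements}\label{sec:examples}

\subsection{Algebraic cobordism and motivic cohomology}
The spectrum $MGL$ lies in $\SH(K)_{\geq0}$ and has $\upi_0MGL=\mathcal K^{MW}_\ast/(\eta)$ \cite[Theorem 3.8 and Corollary 3.9]{Hoy15}. Mod $\ell$ motivic cohomology also lies in $\SH(K)_{\geq0}$, and its $\upi_0$ is mod $\ell$ Milnor K-theory $\mathcal K^{MW}_\ast/(\eta,\ell)$. For connective $X$ we recover
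\[
X_{MGL}\simeq X^\wedge_{MGL}\simeq X^\wedge_\eta,\qquad X_{H\mathbb Z/\ell}\simeq X^\wedge_{H\mathbb Z/\ell}\simeq X^\wedge_{\eta,\ell}.
\]

\subsection{Inverting elements}
Let $J$ be a set of homogeneous elements of $K^{MW}_\ast(K)$. Let $\Lambda=\bS[J^{-1}]$ be the filtered colimit of the finite smash products of the telescopes $\bS[g^{-1}]$, for $g\in J$. It lies in $\SH(K)_{\geq0}$, and $\upi_k(W\wedge\Lambda)=(\upi_kW)[J^{-1}]$ for every $W$. So $W\to W\wedge\Lambda$ is an isomorphism exactly when $J$ acts invertibly on $W$. The case $r=0$ of the following statement is \cite[Theorem 7.3.7]{Man18}.

\begin{cor}
Let $E\in\SH(K)_{\geq0}$ be a homotopy commutative ring spectrum whose unit identifies $\upi_0E$ with $\big(\mathcal K^{MW}_\ast/(f_1,\dots,f_r)\big)[J^{-1}]$. Then for every connective $X$ there are unique isomorphisms $(X\wedge\Lambda)^\wedge_{\underline f}\simeq X_E\simeq X^\wedge_E$ under $X$.
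\end{cor}

\begin{proof}
Let $\mathcal D$ be the full subcategory of spectra on which $J$ acts invertibly. It is closed under limits, colimits, truncations, smash products and internal Homs, and it is symmetric monoidal with unit $\Lambda$. For $W\in\mathcal D$ we have $[G\wedge\Lambda,W]=[G,W]$. So $\mathcal D$ satisfies \ref{T1} and \ref{T2}, with invertible objects $\Gm^q\wedge\Lambda$ and generators $G\wedge\Lambda$. Sections \ref{sec:reminder}--\ref{sec:main} use nothing more, so Theorem \ref{thm:main} holds in $\mathcal D$.

Each $\upi_kE$ is a $\upi_0E$-module, so $E\in\mathcal D$. There it satisfies Assumption \ref{sub:assumption} for the maps $f_i\wedge\Lambda$. Put $X'=X\wedge\Lambda$. The adic and Adams towers of $X'$ formed in $\mathcal D$ agree with those formed in $\SH(K)$. Hence $X'\to X'^{\,\wedge}_E$ is an $E$-equivalence, and $X'^{\,\wedge}_E\simeq X'^{\,\wedge}_{\underline f}$ under $X'$.

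Since $E\simeq E\wedge\Lambda$, the map $X\to X'$ is an $E$-equivalence. By \eqref{eq:layers} it induces an isomorphism $X^\wedge_E\simeq X'^{\,\wedge}_E$. Thus $\alpha_E(X)$ is an $E$-equivalence. Its target is $E$-local by the second step in the proof of Theorem \ref{thm:main}, which uses only \ref{A1}.
\end{proof}

\end{document}
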